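\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}

\title{The Fastest Glauber Dynamics on Graphs of Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
How quickly can a reversible Markov chain reach equilibrium if each step changes the spin of one randomly chosen vertex? Hayes and Sinclair showed that on a graph with $n$ vertices and maximum degree $\Delta$ every such chain needs $\Omega(n\log n/(\Delta\log^2\Delta))$ steps, and they constructed chains that need only $O(n\log n/\log\Delta)$. This leaves an exponential gap in the dependence on $\Delta$.

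We prove two main results. The first closes the gap when mixing is measured in relative entropy. Over all graphs, spin systems and update rules, the least possible mixing time is $\Theta(n\log n/\log\Delta+n\log\log n)$, and we determine its leading constant whenever $\Delta\to\infty$. The second concerns total variation, the distance used by Hayes and Sinclair. We prove a lower bound of $\Omega(n\log n/(\log\Delta+\kappa))$, where $\kappa$ is the smaller of the treewidth of the graph and the rate at which the chain expands Hamming distances. This closes the gap whenever $\kappa=O(\log\Delta)$, for example on all trees. For unrestricted graphs and chains it gives only $\Omega(n\log n/\Delta)$, and that case of the total variation problem remains open.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

The Glauber dynamics is the standard local algorithm for sampling from a spin system on a graph. It repeatedly selects a random vertex and updates the spin there, looking only at the neighbouring spins. For many models it is known to mix in $O(n\log n)$ steps. Such a bound is usually called optimal, because it takes about $n\ln n$ steps to select every vertex once.

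Hayes and Sinclair~\cite{HS07} pointed out that this reasoning is not a proof, since a chain can be close to equilibrium long before it has visited every vertex. They proved that the conclusion is nevertheless correct on graphs of bounded degree, with a lower bound of order $n\log n/(\Delta\log^2\Delta)$ for maximum degree $\Delta$. They also showed that some dependence on $\Delta$ is necessary, by constructing chains that mix in $O(n\log n/\log\Delta)$ steps. The two bounds are far apart. For $\Delta=\log n$ the lower bound is less than $n$, while the construction saves only a factor of $\log\log n$.

In this paper we ask which bound is closer to the truth. How much can a chain gain from large degrees, if the graph, the spin system and the update rule are all chosen to make it fast?

\paragraph{Entropic mixing.}
Distance from equilibrium is commonly measured either in total variation or in relative entropy. Many of the known $O(n\log n)$ upper bounds are proved by showing that relative entropy decays; see, for example,~\cite{CMT15,CLV21}. Such proofs control the \emph{entropic mixing time}, which is at least the total variation mixing time. A lower bound on the entropic mixing time therefore limits what any of these arguments can deliver. A lower bound in total variation is a stronger statement, and we will treat the two separately.

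\paragraph{Hard constraints and their consequences for mixing.}
It helps to see how a chain can beat $n\log n$ at all. Take a rooted tree of degree $\Delta$, and allow only those configurations in which the occupied vertices form a path starting at the root. Every vertex is occupied in some configuration, but no configuration occupies more than about $\log_\Delta n$ vertices. If occupation is strongly discouraged, the path simply retreats to the root. Its tip is selected once in $n$ steps, so the retreat takes about $n\log_\Delta n$ steps.

This chain is fast because any two configurations are close in Hamming distance, which leaves few coupons to collect. It is no faster because the path has to be dismantled in order. One might hope to do better with a more elaborate system, in which disturbances are cleared in parallel or are passed quickly from one vertex to the next. We show that the first feature forces the second. In any spin system of small Hamming diameter, some disturbance has to retreat one vertex at a time over a distance of about $\log_\Delta n$.

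\paragraph{Our results.}
Put $h=\ln n/\ln\Delta$ and $\ell=\ln\ln n$. Our first result (Theorem~\ref{thm:ent}) says that the least entropic mixing time of a Glauber dynamics with $n$ vertices and maximum degree $\Delta$ is $\Theta(n(h+\ell))$, uniformly over $2\le\Delta<n$. When $\Delta\to\infty$ it is $(1+o(1))\,n\tau$, where $\tau>h$ solves
\[
  \tau-h-h\ln(\tau/h)=\ell .
\]
In particular the optimum is $(1+o(1))\,n\ln n/\ln\Delta$ if $\Delta\to\infty$ and $\ln\Delta=o(\ln n/\ln\ln n)$. For much larger degrees it levels off at $(1+o(1))\,n\ln\ln n$. Thus no Glauber dynamics mixes in entropy in $O(n)$ steps, although the examples of~\cite{HS07} do so in total variation. The lower bounds allow any number of spins and arbitrary hard constraints.

Our second result (Theorem~\ref{thm:tv}) is a total variation lower bound of order $n\ln n/(\ln\Delta+\kappa)$. Here $\kappa=\min\{w,K\}$, where $w$ is the treewidth of the graph and $K$ is a Dobrushin-type bound on the growth of disagreements. So $n\ln n/\ln\Delta$ is the correct order on all graphs of treewidth $O(\log\Delta)$, and also on arbitrary graphs for all chains with $K=O(\log\Delta)$. We again obtain the leading constant when $\kappa=o(\log\Delta)$ and both $\Delta$ and $h$ tend to infinity.

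We do not prove the matching total variation bound without a restriction on $\kappa$. Since $K\le\Delta$ always holds, Theorem~\ref{thm:tv} gives $\Omega(n\log n/\Delta)$ in general. This improves on~\cite{HS07}, but only by a factor of $\log^2\Delta$.

\paragraph{Techniques.}
Both theorems come from playing two bounds on the Hamming diameter $D$ of the state space against each other. Suppose that a chain mixes in $nT$ steps. The retreat argument described above shows that $D$ is at least about $n/\Delta^{T}$. It uses only the combinatorics of the constraints, and it is the source of the factor $\ln\Delta$.

In the other direction, reversibility forces each vertex to remember its initial spin with strength $e^{-O(T)}$. If $D$ is large, these small biases add up to a shift in the mean distance from the starting point that far exceeds the equilibrium fluctuations. In relative entropy this is already a contradiction, and it gives $D\le e^{O(T)}$ with no dependence on $\Delta$. In total variation we must also show that the shift is visible with constant probability. That is where $\kappa$ enters.

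\paragraph{Related work.}
The closest work is that of Hayes and Sinclair~\cite{HS07}. We use their model, and we take from them the idea of deducing memory of the initial spin from the spectral theorem. They combine this idea with disagreement percolation, whose speed is proportional to $\Delta$. Our extremal example (Lemma~\ref{lem:example}) has the same order of total variation mixing time as theirs. We include it in order to control entropy and leading constants, and the upper bound $O(n\log n/\log\Delta)$ should be credited to them.

For particular models more is known. Ding and Peres~\cite{DP11} proved an $\Omega(n\log n)$ bound for the ferromagnetic Ising model on every graph, with no dependence on the degree. Stauffer and Vavtar~\cite{SV26} recently proved an analogue of the Hayes--Sinclair bound for monotone systems on dynamical percolation.

We also use three standard tools: the derivation of exponential moments from a Poincar\'e inequality~\cite{AS94}, the martingale variance bound for chains with bounded Wasserstein expansion~\cite{JO10}, and the closure of a set of nodes in a tree decomposition under least common ancestors~\cite{FLMS12}. We prove the versions that we need.

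\section{Defining Glauber Dynamics and Mixing}
\label{sec:def}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree at most $\Delta$, where $2\le\Delta<n$. A \emph{spin system} on $G$ consists of a finite set $Q$ and a probability distribution on $Q^V$ of the form
\[
  \pi(x)\;\propto\;\prod_{v\in V}\psi_v(x_v)\prod_{uv\in E}\psi_{uv}(x_u,x_v),
\]
with nonnegative factors. Its support $\Omega$ is the set of \emph{feasible} configurations. As in~\cite{HS07}, we always assume that the system is \emph{nonredundant}: every vertex takes at least two values in $\Omega$. We write $d(x,y)$ for Hamming distance and $D=\max_{x,y\in\Omega}d(x,y)$ for the \emph{Hamming diameter}. The letters $c$ and $C$ denote positive absolute constants.

\paragraph{Glauber dynamics.}
A \emph{Glauber dynamics} is an irreducible, aperiodic chain $P=\frac1n\sum_{v}P_v$ on $\Omega$. Each $P_v$ is reversible with respect to $\pi$ and changes only the spin at $v$, and the law of the new spin depends only on the current spins at $v$ and its neighbours. The heat-bath and Metropolis chains are examples. We normalize the Dirichlet form as
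\[
  \cE(f)=\sum_v\langle f,(I-P_v)f\rangle_\pi
        =\frac12\sum_v\sum_{x,y}\pi(x)P_v(x,y)\bigl(f(x)-f(y)\bigr)^2 .
\]

\paragraph{Mixing times.}
Let $\delta(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}$.

\begin{definition}
The \emph{mixing time} $\tmix$ is the least $t$ with $\delta(t)\le 1/4$. The \emph{entropic mixing time} $\tent$ is the least $t$ with $\max_x\KL(P^t(x,\cdot)\,\|\,\pi)\le 1/8$.
\end{definition}

Both distances are nonincreasing in $t$. We always have $\tmix\ge n/4$. Indeed, start the chain from two configurations that differ at $v$. After $t<n/4$ steps each copy has kept its spin at $v$ with probability greater than $3/4$, so the two laws are more than $1/2$ apart.

\paragraph{Entropy versus total variation.}
Pinsker's inequality gives $\tmix\le\tent$. We need two further elementary comparisons. For every distribution $\nu$ on $\Omega$ and every nonempty $A\subseteq\Omega$,
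\begin{align}
  \KL(\nu\|\pi)&\ge \nu(A)\ln\frac1{\pi(A)}-\ln 2, \label{eq:kl-lower}\\
  \KL(\nu\|\pi)&\le \|\nu-\pi\|_{\mathrm{TV}}\Bigl(1+\ln\frac1{\min_{x\in\Omega}\pi(x)}\Bigr). \label{eq:kl-upper}
\end{align}
The first is the data processing inequality for the indicator of $A$. The second holds because $u\ln u$ is at most $(u-1)(1+\ln u)$ for $u\ge1$, and is nonpositive for $u\le1$.

\section{Mixing in Relative Entropy}
\label{sec:ent}

This section determines the least possible entropic mixing time. We first show that a small Hamming diameter makes a chain slow (Lemma~\ref{lem:retreat}), and then that a large one does too (Lemma~\ref{lem:diam}). Theorem~\ref{thm:ent} combines the two, and Lemma~\ref{lem:example} supplies a chain that attains the bound.

We begin with the vertices at which a disturbance can survive by itself.

\begin{definition}
Fix $z\in\Omega$. A vertex $u$ is an \emph{anchor} for $z$ if some $y\in\Omega$ has $y_u\ne z_u$ but agrees with $z$ at every neighbour of $u$.
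\end{definition}

\begin{lemma}[Retreat]\label{lem:retreat}
Let $r\ge0$ be an integer with $6D\Delta^r\le n$. There are $x\in\Omega$ and $A\subseteq\Omega$ such that
\[
  \pi(A)\le \frac{4D\Delta^r}{n}
  \qquad\text{and}\qquad
  P^t(x,A)\ge\Pr\bigl(\Bin(t,1/n)\le r\bigr)\quad\text{for all }t .
\]
\end{lemma}

\begin{proof}
Fix any $z\in\Omega$ and let $R$ be its set of anchors. For each $u\in R$ choose a configuration $y^u$ as in the definition. The set $R$ contains an independent set $J$ of size at least $|R|/(\Delta+1)$. Give each $u\in J$ the spin $y^u_u$, and keep $z$ elsewhere. Every vertex or edge factor of the resulting configuration is also a factor of $z$ or of some $y^u$, so the configuration is feasible. Hence $|J|\le D$ and $|R|\le(\Delta+1)D$.

For $v\in V$ and $y\in\Omega$, let $\rho_v(y)$ be the graph distance from $v$ to the set $\{u:y_u\ne z_u\}$, or $\infty$ if no such vertex can be reached. A ball of radius $j$ has at most $2\Delta^j$ vertices. Therefore at most $3D\Delta^r\le n/2$ vertices are at distance less than $r$ from $R$. Every $y\in\Omega$ differs from $z$ in at most $D$ places, so we also have
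\[
  \sum_{v\in V}\pi(\rho_v\le r)\le 2D\Delta^r .
\]
It follows that some vertex $v$ has no anchor at distance less than $r$ and satisfies $\pi(\rho_v\le r)\le4D\Delta^r/n$. Let $A=\{\rho_v\le r\}$. By nonredundancy there is $x\in\Omega$ with $x_v\neq z_v$.

Run the chain $(X_s)$ from $x$. Before each step, mark a vertex nearest to $v$ at which $X_s$ differs from $z$, or an arbitrary vertex if $\rho_v(X_s)=\infty$. Let $N_s$ count the steps among the first $s$ that select the marked vertex. Then $N_s\sim\Bin(s,1/n)$.

We claim that $\rho_v(X_s)\le N_s$ as long as $N_s\le r$. This is true at time $0$. A step that misses the marked vertex does not increase $\rho_v$. Suppose that a step selects the marked vertex $u$, and that $N_{s+1}=N_s+1\le r$. Then $u$ is at distance at most $N_s<r$ from $v$, so it is not an anchor. Hence $X_s$ differs from $z$ at some neighbour of $u$. That neighbour is unchanged by the step, so $\rho_v$ increases by at most one. This proves the claim, and so $N_t\le r$ implies $X_t\in A$.
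\end{proof}

To bound $D$ from above we compare it with an average distance. Let $X,Y$ be independent samples from $\pi$, and put
\[
  p_v=\Pr(X_v\ne Y_v),\qquad W(S)=\sum_{v\in S}p_v,\qquad W=W(V),\qquad \mu(x)=\E\,d(x,Y).
\]
Note that $\E\mu(X)=W$. The next lemma collects four consequences of fast mixing. Its short proof is in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
Let $n\ge100$ and $T\ge1$, and suppose that $\tmix\le nT$. Let $t$ be an even integer in $[nT,nT+2]$, and let $(X_s)$ be the stationary chain.
\begin{enumerate}
\item[(i)] $\Var_\pi f\le 2T\,\cE(f)$ for every $f$.
\item[(ii)] $\Pr(X_1\ne X_0)\le2W/n$. If $f$ is $1$-Lipschitz for $d$ and depends only on the spins in $S$, then $\Var_\pi f\le2T\,W(S)$.
\item[(iii)] $\E\bigl[\mu(X_0)-d(X_0,X_t)\bigr]\ge e^{-3T}W$.
\item[(iv)] $D\le64e^{2T}(W+1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:diam}
If $n\ge100$, $T\ge1$ and $\tent\le nT$, then $D\le e^{21T}$.
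\end{lemma}

\begin{proof}
Since $\tmix\le\tent$, Lemma~\ref{lem:basic} applies. Fix $x\in\Omega$, and put $f=\mu(x)-d(x,\cdot)$ and $\Lambda(\theta)=\E_\pi e^{\theta f}$. Let $0<\theta\le1$ and $F=e^{\theta f/2}$. By reversibility,
\[
  \cE(F)=\sum_v\sum_{y,y'}\pi(y)P_v(y,y')\bigl(F(y')-F(y)\bigr)_+^2 .
\]
An update of $y$ can increase $F$ only if it occurs at one of the at most $D$ vertices where $y$ differs from $x$. It then multiplies $F$ by $e^{\theta/2}$. Since $(e^{\theta/2}-1)^2\le\theta^2/2$, we get $\cE(F)\le\frac12D\theta^2\Lambda(\theta)$. Part (i) now gives
\[
  (1-TD\theta^2)\,\Lambda(\theta)\le\Lambda(\theta/2)^2 .
\]
Take $\theta=1/(2\sqrt{TD})$ and iterate. Because $\E_\pi f=0$, we have $\Lambda(\theta/2^k)^{2^k}\to1$, and so
\[
  \ln\Lambda(\theta)\le-\sum_{k\ge0}2^k\ln\bigl(1-4^{-k-1}\bigr)\le\frac23 .
\]
Let $t$ be as in Lemma~\ref{lem:basic} and let $\nu=P^t(x,\cdot)$. The variational formula for relative entropy gives
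\[
  \theta\,\E_\nu f\le\KL(\nu\|\pi)+\ln\Lambda(\theta)<1 .
\]
Averaging over $x\sim\pi$ and using (iii), we obtain $W\le2e^{3T}\sqrt{TD}$. Then (iv) gives $D\le192\,e^{5T}\sqrt{TD}$, so $D\le192^2\,Te^{10T}\le e^{21T}$.
\end{proof}

The exact answer involves the lower tail of the Poisson distribution.

\begin{definition}\label{def:tau}
For $T\ge a\ge0$ let $I(T,a)=T-a-a\ln(T/a)$, with $I(T,0)=T$. For $b\ge0$ let $\tau(a,b)$ be the unique $T\ge a$ with $I(T,a)=b$.
\end{definition}

Appendix~\ref{app:poisson} verifies that $\max\{a,b\}\le\tau(a,b)\le2(a+b)$. It also verifies that changing $(a,b)$ by $o(a+b)$ changes $\tau(a,b)$ by a factor $1+o(1)$.

\begin{theorem}\label{thm:ent}
Let $t^*(n,\Delta)$ be the least entropic mixing time of a nonredundant Glauber dynamics on a graph with $n$ vertices and maximum degree at most $\Delta$. Put $h=\ln n/\ln\Delta$ and $\ell=\ln\ln n$.
\begin{enumerate}
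\item[(a)] For all sufficiently large $n$ and all $2\le\Delta<n$,
\[
  c\,n(h+\ell)\le t^*(n,\Delta)\le C\,n(h+\ell).
\]
\item[(b)] If $\Delta=\Delta(n)\to\infty$, then $t^*(n,\Delta)=(1+o(1))\,n\,\tau(h,\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are in Lemma~\ref{lem:example} below. For the lower bounds, take any such dynamics and put $T=\max\{1,\tent/n\}$. Fix $\eta\in(0,1/2]$, let $r=\lfloor(1-\eta)h\rfloor$, and let $n$ be large in terms of $\eta$.

Suppose first that
\begin{equation}\label{eq:case}
  T\le\frac{\eta\ln n}{42}.
\end{equation}
Then $D\le n^{\eta/2}$ by Lemma~\ref{lem:diam}, and $\Delta^r\le n^{1-\eta}$. So Lemma~\ref{lem:retreat} applies, and it gives a set $A$ with $\pi(A)\le n^{-\eta/3}$. Applying \eqref{eq:kl-lower} at time $\tent$ yields
\begin{equation}\label{eq:tail}
  \Pr\bigl(\Bin(\tent,1/n)\le r\bigr)\le\frac{3}{\eta\ln n}.
\end{equation}

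For (a), take $\eta=1/2$. If \eqref{eq:case} fails we are done, since $h+\ell\le3\ln n$. Otherwise \eqref{eq:tail} holds. Its left side is at least $(1-1/n)^{nT}\ge e^{-2T}$, so $T\ge(\ell-\ln6)/2$. In particular $T=\tent/n$. By Markov's inequality the left side is also at least $1-T/(r+1)$, so $T\ge(r+1)/2\ge h/4$. This proves the lower bound in (a).

For (b), we have $T=\tent/n$ by (a), and $\tau(h,\ell)\le2(h+\ell)=o(\ln n)$. So we may again assume \eqref{eq:case}. The laws $\Bin(\tent,1/n)$ and $\Poi(T)$ are within $T/n$ in total variation. Hence \eqref{eq:tail} gives $\Pr(\Poi(T)\le r)\le4/(\eta\ln n)$. With $T'=\max\{T,r\}$, Stirling's formula gives
\[
  \Pr(\Poi(T)\le r)\ \ge\ \Pr(\Poi(T')=r)\ \ge\ \frac{e^{-I(T',r)}}{e\sqrt{r+1}} .
\]
Therefore $I(T',r)\ge b$, where $b=\ell-\frac12\ln(r+1)-\ln(4e/\eta)$. Since $r\le2\ln n$, we have $b>0$ for large $n$. Thus $T'>r$, so $T'=T$ and $T\ge\tau(r,b)$. Finally,
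\[
  |r-h|+|b-\ell|\le(\eta+o(1))(h+\ell).
\]
Letting $n\to\infty$ and then $\eta\to0$ proves the lower bound in (b).
\end{proof}

It remains to turn the retreating path of \S\ref{sec:intro} into a spin system.

\begin{lemma}\label{lem:example}
For all sufficiently large $n$ and all $2\le\Delta<n$, there is a nonredundant heat-bath dynamics on a forest with $n$ vertices and maximum degree at most $\Delta$ such that
\[
  \tent\le C\,n(h+\ell)\qquad\text{and}\qquad\tmix\le C\,nh .
\]
If $\Delta\to\infty$, then $\tent\le(1+o(1))\,n\tau(h,\ell)$. If also $h\to\infty$, then $\tmix\le(1+o(1))\,nh$.
\end{lemma}

\begin{proof}
For $\Delta=2$ take $n$ independent fair bits on the empty graph. Then $\delta(t)\le ne^{-t/n}$, and \eqref{eq:kl-upper} gives $\tent=O(n\ln n)$.

For $\Delta\ge3$, take the first $n$ vertices, in breadth-first order, of the rooted tree in which every vertex has $\Delta-1$ children. Its depth is at most $H=\lfloor\ln n/\ln(\Delta-1)\rfloor+1$. Note that $H\le2h+1$, and that $H=(1+o(1))h+O(1)$ if $\Delta\to\infty$.

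Each vertex is either \emph{off}, with weight $1$, or \emph{on}. An internal vertex has one on-spin for each child, which we regard as a pointer to that child. A leaf has a single on-spin. Every on-spin has weight $n^{-3}$. The edge factors allow a child to be on only if its parent points to it.

In a feasible configuration the on-vertices form a path from the root, possibly empty. The system is nonredundant. There are at most $2n$ nonempty configurations, so they have total probability at most $2n^{-2}$. Every feasible configuration has probability at least $\frac12n^{-3(H+1)}$.

At any time at most two vertices can change. These are the tip of the path and the vertex to which it points; if the path is empty, only the root can change. Call a step \emph{bad} if it selects one of these vertices and leaves it on. Each step is bad with probability at most $2n^{-3}$. If there are no bad steps, the path is empty once its current tip has been selected $H+1$ times, and it stays empty. Hence
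\begin{equation}\label{eq:example}
  \delta(t)\le\Pr\bigl(\Bin(t,1/n)\le H\bigr)+2tn^{-3}+2n^{-2}.
\end{equation}
Chebyshev's inequality now gives $\tmix\le\lceil n(H+10\sqrt{H+1})\rceil$, which proves the claims about $\tmix$.

For entropy, put $b=\ell+\ln(64(H+1))$ and $t=\lceil n\tau(H,b)\rceil$. The Chernoff bound gives $\Pr(\Poi(t/n)\le H)\le e^{-b}$. Since $t=O(n\ln n)$, Poisson approximation in \eqref{eq:example} gives $\delta(t)\le e^{-b}+O(\ln n/n)$. By \eqref{eq:kl-upper}, the relative entropy at time $t$ is at most
\[
  4(H+1)(\ln n)\,\delta(t)\le\frac1{16}+o(1).
\]
So $\tent\le t$. The claims about $\tent$ follow because $\ln(64(H+1))=o(h+\ell)$.
\end{proof}

\begin{remark}
Relative entropy is at most the logarithm of one plus the $\chi^2$-divergence. So the lower bounds of Theorem~\ref{thm:ent} also hold for the time needed to bring the $\chi^2$-divergence, or the uniform relative error, below $1/8$.
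\end{remark}

\begin{remark}\label{rem:mean}
Lemma~\ref{lem:basic}(iii) is a statement about a mean. It does not exclude the possibility that all memory of the starting point is carried by an event of probability $e^{-O(T)}$. Relative entropy detects such an event, but total variation does not. This is the only obstacle to a general $\Omega(n\log n/\log\Delta)$ bound in total variation by our method.
\end{remark}

\section{Mixing in Total Variation}
\label{sec:tv}

There are two natural ways to overcome the obstacle in Remark~\ref{rem:mean}. One is to show that no single update has a large effect on the future, so that the distance from the starting point is concentrated. The other is to find many parts of the graph that have a reasonable chance of evolving in isolation, so that even a rare event will occur in many of them. The second approach works when the treewidth is small. The first depends on the following parameter.

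\begin{definition}
The \emph{expansion} of a Glauber dynamics is the least $K\ge0$ such that, for all $x,y\in\Omega$, there is a coupling $(X,Y)$ of $P(x,\cdot)$ and $P(y,\cdot)$ with
\[
  \E\,d(X,Y)\le(1+K/n)\,d(x,y).
\]
\end{definition}

We always have $K\le\Delta$. To see this, select the same vertex in both copies, and update it identically whenever the copies agree on it and its neighbours. A new disagreement can then appear only next to an old one. For heat-bath dynamics without hard constraints, path coupling~\cite{BD97} bounds $K$ by the largest total influence of one vertex on the others, in the sense of Dobrushin~\cite{Dob70}.

\begin{theorem}\label{thm:tv}
Consider a nonredundant Glauber dynamics with expansion $K$, on a graph with $n$ vertices, maximum degree at most $\Delta$ and treewidth $w$. Put $\kappa=\min\{w,K\}$. Then
\[
  \tmix\ \ge\ \frac{c\,n\ln n}{\ln\Delta+\kappa}.
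\]
If $\Delta\to\infty$, $\ln n/\ln\Delta\to\infty$ and $\kappa=o(\ln\Delta)$, then $\tmix\ge(1-o(1))\,n\ln n/\ln\Delta$.
\end{theorem}

\begin{proof}
Since $\tmix\ge n/4$, we may assume $n\ge100$. Put $T=\max\{1,\tmix/n\}$, so that $\tmix\ge nT/4$. In Appendix~\ref{app:tv} we prove the two bounds
\[
  W\le e^{C(1+K)T}\quad\text{(Proposition~\ref{prop:K})},
  \qquad
  W\le\Delta\,e^{C(1+w)T}\quad\text{(Proposition~\ref{prop:w})}.
\]
Together with Lemma~\ref{lem:basic}(iv), they give $\ln D\le\ln\Delta+C(1+\kappa)T$.

Let $r=\lfloor T+2\sqrt T\rfloor$. By Chebyshev's inequality, $\Pr(\Bin(\tmix,1/n)\le r)\ge3/4$. If we had $16D\Delta^r\le n$, then Lemma~\ref{lem:retreat} would give $\delta(\tmix)\ge3/4-1/4$, which is false. Hence $n<16D\Delta^r$, and so
\[
  \ln n\le\bigl(T+2\sqrt T+1\bigr)\ln\Delta+C(1+\kappa)T .
\]
Both assertions follow.
\end{proof}

The chains of Lemma~\ref{lem:example} have $w\le1$. They also have $K\le4$: independent bits have $K=0$, and the tree chain moves with probability at most $2/n$ from every state. Thus the first bound of Theorem~\ref{thm:tv} is tight up to a constant factor whenever $\kappa=O(\ln\Delta)$, and the second has the best possible leading constant.

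\section{Conclusion}

In relative entropy, a Glauber dynamics can gain no more from large degrees than a path retreating down a tree does. The same is true in total variation when the treewidth or the expansion is $O(\log\Delta)$. Two questions remain.

\smallskip\noindent
{\bf Total variation without restrictions:} Is $\tmix=\Omega(n\log n/\log\Delta)$ for every nonredundant Glauber dynamics? By the proof of Theorem~\ref{thm:tv}, it would suffice to show that mixing in $nT$ steps implies $D\le\Delta^{O(T)}$. A family of counterexamples must have treewidth and expansion much larger than $\log\Delta$, and must mix much faster in total variation than in entropy.

\smallskip\noindent
{\bf Constants at small degree:} For fixed $\Delta$, Theorem~\ref{thm:ent} determines $t^*(n,\Delta)/(n\ln n)$ only up to an absolute constant factor. At small degrees, vertices that are never selected compete with the retreating path as the main obstacle to mixing. It would be interesting to know the exact constant there, even for $\Delta=3$.

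\appendix

\section{Appendix to \S\ref{sec:ent}: Mixing in Relative Entropy}

\subsection{Proof of Lemma~\ref{lem:basic}}
\label{app:basic}

\emph{Part (i).} Let $\lambda\neq1$ be an eigenvalue of $P$, with eigenfunction $f$. Then $\E_\pi f=0$. Evaluating $P^sf$ at a point where $|f|$ is largest gives $|\lambda|^s\le2\delta(s)$. Hence $\lambda\le2^{-1/\tmix}\le1-1/(2\tmix)$. It follows that every function $f$ satisfies
\[
  \Var_\pi f\le2\tmix\langle f,(I-P)f\rangle_\pi\le2T\,\cE(f).
\]

\medskip\noindent
\emph{Part (ii).} Let $g_{v,a}$ be the indicator of $\{x_v=a\}$ minus its mean. Then $\sum_{a}\|g_{v,a}\|_\pi^2=p_v$. Since $P_v$ is a self-adjoint contraction and $P_ug_{v,a}=g_{v,a}$ for $u\ne v$,
\begin{equation}\label{eq:onesite}
  \cE(g_{v,a})=\langle g_{v,a},(I-P_v)g_{v,a}\rangle_\pi\le2\|g_{v,a}\|_\pi^2 .
\end{equation}
The sum of the middle expression over $a$ is the probability that $P_v$ changes a stationary configuration. This probability is therefore at most $2p_v$. Averaging over $v$ gives the first assertion. For $f$ as in the second assertion we get $\cE(f)\le W(S)$, and (i) applies.

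\medskip\noindent
\emph{Part (iii).} Suppose that $g=g_{v,a}\neq0$. By \eqref{eq:onesite}, the normalized spectral measure of $g$ with respect to $P$ has mean at least $1-2/n$. Since $t$ is even, Jensen's inequality gives
\[
  \langle g,P^tg\rangle_\pi\ge(1-2/n)^t\|g\|_\pi^2\ge e^{-3T}\|g\|_\pi^2 .
\]
Now sum over $v$ and $a$, using
\[
  \E\bigl[\mu(X_0)-d(X_0,X_t)\bigr]=\sum_{v,a}\langle g_{v,a},P^tg_{v,a}\rangle_\pi .
\]

\medskip\noindent
\emph{Part (iv).} Choose $z\in\Omega$ with $\mu(z)\le W$, and start the chain at an arbitrary $x\in\Omega$. Among the vertices where $x$ differs from $z$, let $N$ be the number that are not selected in the first $t$ steps. Then $d(X_t,z)\ge N$, and
\[
  m:=\E N=(1-1/n)^t\,d(x,z)\ge e^{-2T}d(x,z).
\]
The indicators that make up $N$ are pairwise negatively correlated, so $\Var N\le m$. Suppose that $m\ge32(W+1)$. Then the event $\{d(\cdot,z)\ge m/2\}$ has probability at least $7/8$ under $P^t(x,\cdot)$, by Chebyshev's inequality. It has probability at most $1/16$ under $\pi$, by Markov's inequality. This contradicts $\delta(t)\le1/4$. Hence $d(x,z)\le32e^{2T}(W+1)$ for every $x$, and the triangle inequality gives (iv). \qed

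\subsection{The function $\tau$}
\label{app:poisson}

For fixed $a$, the function $I(\cdot,a)$ increases strictly from $0$ to $\infty$ on $[a,\infty)$. So $\tau$ is well defined. The inequalities $T/2-a\ln2\le I(T,a)\le T$ give $\max\{a,b\}\le\tau(a,b)\le2(a+b)$.

The function $I$ is continuous on $\{T\ge a\ge0\}$ and homogeneous of degree one. Since the solution of $I(T,a)=b$ is unique and locally bounded, $\tau$ is continuous on $[0,\infty)^2$, and it is also homogeneous of degree one. On the segment $a+b=1$ it is at least $1/2$. Uniform continuity near this segment now shows the following. For every $\varepsilon>0$ there is $\eta>0$ such that, for $a+b>0$,
\[
  |a'-a|+|b'-b|\le\eta(a+b)\quad\Longrightarrow\quad
  \Bigl|\frac{\tau(a',b')}{\tau(a,b)}-1\Bigr|\le\varepsilon .
\]
As $\tau(1,0)=\tau(0,1)=1$, we have $\tau(h,\ell)\sim h$ when $\ell=o(h)$, and $\tau(h,\ell)\sim\ell$ when $h=o(\ell)$.

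\section{Appendix to \S\ref{sec:tv}: Mixing in Total Variation}
\label{app:tv}

Throughout this appendix $n\ge100$, $T\ge1$ and $\tmix\le nT$.

\subsection{Bounded expansion}

\begin{proposition}\label{prop:K}
If the dynamics has expansion $K$, then $W\le49\,T\,e^{(6+4K)T}$.
\end{proposition}

\begin{proof}
Let $t$ be as in Lemma~\ref{lem:basic}, so that $t\le2nT$. Fix $x\in\Omega$ and put $f=d(x,\cdot)$. Each application of $P$ multiplies Lipschitz constants by at most $1+K/n$. So for $s\le t$ the function $P^sf$ is $L$-Lipschitz, where $L=e^{2KT}$.

Start the chain at $x$, and consider the martingale $P^{t-s}f(X_s)$ for $0\le s\le t$. Given $X_s$, the variance of its next increment is at most
\[
  \E\Bigl[\bigl(P^{t-s-1}f(X_{s+1})-P^{t-s-1}f(X_s)\bigr)^2\,\Big|\,X_s\Bigr]
  \le L^2\Pr(X_{s+1}\ne X_s\mid X_s).
\]
Let $\sigma(x)^2$ be the variance of $f(X_t)$. Summing over $s$, averaging over $x\sim\pi$ and applying Lemma~\ref{lem:basic}(ii), we obtain
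\[
  \E_\pi\sigma^2\le L^2\,t\cdot\frac{2W}{n}\le4L^2TW .
\]
The same part of that lemma gives $\Var_\pi f\le2TW$.

Under each of the laws $P^t(x,\cdot)$ and $\pi$, the function $f$ lies within two standard deviations of its mean with probability at least $3/4$. These two intervals must intersect, since otherwise $\delta(t)\ge1/2$. Therefore
\[
  \mu(x)-\E\bigl[d(x,X_t)\mid X_0=x\bigr]\le2\sigma(x)+2\sqrt{2TW}.
\]
Averaging over $x\sim\pi$ and using Lemma~\ref{lem:basic}(iii) gives $e^{-3T}W\le7L\sqrt{TW}$, as required.
\end{proof}

\subsection{Bounded treewidth}

For $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ that have a neighbour in $S$. We first show that a fast chain cannot contain many large regions that are easy to isolate.

\begin{lemma}\label{lem:blocks}
Let $b\ge0$ and $M=1024\,T\,e^{(2b+16)T}$. Let $S_1,\dots,S_k\subseteq V$ satisfy $|\partial S_i|\le b$ and $W(S_i)\ge M$, and suppose that the sets $S_i\cup\partial S_i$ are pairwise disjoint. Then $k<M$.
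\end{lemma}

\begin{proof}
We pass to continuous time. Each vertex $v$ has a Poisson clock of rate one, and applies $P_v$ with its own randomness whenever the clock rings. Let $s=2T$. By Chebyshev's inequality, fewer than $nT$ updates occur by time $s$ with probability at most $2/n$. So from every starting point, the law at time $s$ is within $1/3$ of $\pi$.

Put $\varepsilon=\frac12e^{-2s}$ and $\gamma=\frac12\varepsilon^2e^{-bs}$, so that $M=32T/(\varepsilon^2\gamma)$. Write $W_i=W(S_i)$, let $d_i$ be Hamming distance on $S_i$, and let $\mu_i(x)=\E_\pi d_i(x,\cdot)$. Define
\[
  A_i(x)=\{y\in\Omega:\ \mu_i(x)-d_i(x,y)\ge\varepsilon W_i\}.
\]
Lemma~\ref{lem:basic}(ii) and Chebyshev's inequality give, for every $x$,
\begin{equation}\label{eq:rare}
  \pi(A_i(x))\le\frac{2T}{\varepsilon^2M}=\frac{\gamma}{16}.
\end{equation}

Now let $X\sim\pi$, and obtain $X^i$ from $X$ by running only the clocks in $S_i$ for time $s$. This process is reversible with respect to $\pi$, with generator $L_i=\sum_{v\in S_i}(P_v-I)$. For $v\in S_i$, inequality \eqref{eq:onesite} and Jensen's inequality give
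\[
  \langle g_{v,a},e^{sL_i}g_{v,a}\rangle_\pi\ge e^{-2s}\|g_{v,a}\|_\pi^2 .
\]
Summing over $v\in S_i$ and $a$, we see that $U=\mu_i(X)-d_i(X,X^i)$ has mean at least $2\varepsilon W_i$.

We also have $U\le\mu_i(X)$. The function $\mu_i$ is $1$-Lipschitz, depends only on the spins in $S_i$, and has mean $W_i\geq 2T$. So Lemma~\ref{lem:basic}(ii) gives $\E\mu_i(X)^2\le2W_i^2$. By Cauchy--Schwarz,
\[
  2\varepsilon W_i\le\E U\le\varepsilon W_i+\sqrt2\,W_i\,\Pr(U\ge\varepsilon W_i)^{1/2}.
\]
Hence $\Pr(X^i\in A_i(X))\ge\varepsilon^2/2$.

For a fixed starting point $x$, let $F_i$ be the event that no clock in $\partial S_i$ rings by time $s$, and that running only the clocks in $S_i$ takes $x$ into $A_i(x)$ at time $s$. The event $F_i$ depends only on the randomness attached to $S_i\cup\partial S_i$, so $F_1,\dots,F_k$ are independent. On $F_i$ the full process agrees on $S_i$ with the restricted one, because the update rules are local. It therefore lies in $A_i(x)$ at time $s$.

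Averaged over $x\sim\pi$, each $F_i$ has probability at least $\gamma$. Fix $x$ such that $m:=\sum_i\Pr(F_i)\ge k\gamma$, and let $N(y)$ be the number of indices $i$ with $y\in A_i(x)$. Suppose that $k\ge M$. Then $m\ge32$, so by Chebyshev's inequality the full process has $N\ge m/2$ at time $s$ with probability at least $7/8$. On the other hand, \eqref{eq:rare} and Markov's inequality give $\pi(N\ge m/2)\le1/8$. This contradicts the bound $1/3$ on the distance at time $s$.
\end{proof}

\begin{proposition}\label{prop:w}
If $G$ has treewidth $w$, then $W\le80(w+1)^2\Delta M^2$, where $M=1024\,T\,e^{(4w+20)T}$.
\end{proposition}

\begin{proof}
Put $B=20(w+1)M$. We may assume $W\ge B$. Take a rooted tree decomposition of $G$ in which every bag has at most $w+1$ vertices and every node has at most two children. Assign the weight $p_v$ of each vertex $v$ to the highest node whose bag contains $v$.

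Repeat the following operation for as long as possible: find a deepest remaining node whose remaining subtree has weight greater than $B$, mark that node, and delete the subtree. This marks at most $W/B$ nodes. In the original tree, every connected set of unmarked nodes has weight at most $B$. Indeed, such a set lies in a subtree that had weight at most $B$ either when its nearest marked ancestor was chosen or when the procedure stopped.

Next, close the marked set under least common ancestors. There are now at most $2W/B$ marked nodes. Removing them leaves at most $4W/B+1\le5W/B$ components. Each component is adjacent to at most one marked node above it. It is also adjacent to at most one marked node below it, since two such nodes would have their least common ancestor inside the component.

Let $Z$ be the union of the marked bags. Then $W(Z)\le|Z|\le2(w+1)W/B\le W/4$. The bags containing a given vertex outside $Z$ all lie in one component. Group the vertices outside $Z$ into \emph{blocks} according to this component. Each block $S$ has $W(S)\le B$, and no edge joins two different blocks. A vertex of $\partial S$ lies both in a bag of the component of $S$ and in a marked bag, so it lies in the bag of an adjacent marked node. Hence $\partial S\subseteq Z$ and $|\partial S|\le2(w+1)$.

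The blocks of weight less than $B/20$ have total weight at most $W/4$. The other blocks therefore have total weight at least $W/2$. So there are at least $W/(2B)$ of them, and each has weight at least $M$. A vertex of $Z$ belongs to the boundary of at most $\Delta$ blocks. We can thus choose greedily at least
\[
  \frac{W}{4B(w+1)\Delta}
\]
of these blocks with pairwise disjoint boundaries. Lemma~\ref{lem:blocks}, with $b=2(w+1)$, shows that this number is less than $M$. Substituting the value of $B$ completes the proof.
\end{proof}

\end{document}
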